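# A short proof of the Wang–Tse theorem on conferencing transmitters, with a gap of four bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Tse gave an explicit outer bound for the two-user Gaussian interference channel with conferencing transmitters. They proved that it is within $\log_2 90\approx 6.5$ bits per user of the capacity region. We give a short, self-contained proof of both the outer bound and the gap, for all channel parameters, and we reduce the gap to 4 bits. Both directions use the same six constraints per user, which involve one auxiliary rate per user. The auxiliary rates and the message split are given by explicit formulas, so no Fourier–Motzkin elimination is needed.

## 1. The theorem

### Model

Logarithms are to base 2, and $(i,j)$ always ranges over $(1,2)$ and $(2,1)$. The channel is

$$y_1=h_{11}x_1+h_{12}x_2+z_1,\qquad y_2=h_{21}x_1+h_{22}x_2+z_2 .$$

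The gains are arbitrary complex numbers. The noises are independent, and each is i.i.d. $\mathcal{CN}(0,1)$.

Transmitter $i$ has a message $m_i$ for receiver $i$. The messages are independent and uniform. Before a block of $n$ channel uses, the transmitters hold a noiseless conference with any number of rounds, in which transmitter $i$ sends at most $nC_i$ bits in total. Each conference symbol is a function of its sender's message and of the earlier symbols. With $V$ denoting the transcript, the codeword $x_i\in\mathbb C^n$ is a function of $(m_i,V)$ and satisfies $\frac1n\sum_t|x_i[t]|^2\le1$.

The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

### Statement

Write $S_i=|h_{ii}|^2$ for the SNR, $J_i=|h_{ij}|^2$ for the INR, and $D=|h_{11}h_{22}-h_{12}h_{21}|^2$. Put

$$B_i=1+(\sqrt{S_i}+\sqrt{J_i})^2,\qquad P_i=1+\frac{S_i}{1+J_j},\qquad T_i=1+J_i+\frac{S_i+2\sqrt{S_iJ_i}}{1+J_j},$$

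$$M=B_1+B_2-1+D,\qquad W_i=(1+J_j)B_i+(1+S_i)S_j .$$

Let $\mathcal O$ be the set of nonnegative pairs $(R_1,R_2)$ satisfying

$$
\begin{aligned}
R_i&\le\log(1+S_i)+C_i, &&\text{(O1)}\\
R_i&\le\log B_i, &&\text{(O2)}\\
R_1+R_2&\le\log(P_iB_j)+C_i, &&\text{(O3)}\\
R_1+R_2&\le\log(T_1T_2)+C_1+C_2, &&\text{(O4)}\\
R_1+R_2&\le\log M, &&\text{(O5)}\\
2R_i+R_j&\le\log(B_iP_iT_j)+C_1+C_2, &&\text{(O6)}\\
2R_i+R_j&\le\log(2P_iW_i)+C_i. &&\text{(O7)}
\end{aligned}
$$

This is exactly the outer region of Wang and Tse [1, Section IV].

**Theorem.** *For all channel gains and all $C_1,C_2\ge0$, we have $\mathcal C\subseteq\mathcal O$, and*

$$(R_1,R_2)\in\mathcal O\quad\Longrightarrow\quad\big((R_1-4)^+,(R_2-4)^+\big)\in\mathcal C .$$

### Previous results

Wang and Tse [1] proved this theorem with $\log 90$ in place of 4. To my knowledge, theirs is the only earlier proof, and gives the best earlier constant, for the whole region at arbitrary parameters.

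Smaller gaps are known in special cases. Bagheri, Motahari and Khandani [2] obtain 1.71 bits per user for the real Z-interference channel. Rini, Tuninetti and Devroye [3] obtain 1.87 bits for the cognitive channel, where cooperation is one-way and unlimited.

The achievability proof in [1] starts from a coding theorem that combines Marton coding with superposition and has sixteen constraints per receiver. Fourier–Motzkin elimination turns these into 38 inequalities. Four groups of estimates show that many of them are approximately redundant, and the rest are compared with the outer bounds one at a time.

### What is new

We keep one auxiliary number $\sigma_i$ per user, which has a meaning in both directions of the proof.

* In the converse, $\sigma_i$ is the rate of the information about $m_i$ that is not revealed in the conference but leaks to the other receiver.
* In the code, $\sigma_i$ is the allowance for the part of $m_i$ that is not sent in the conference but is decoded by the other receiver.

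For any point of $\mathcal O$, a suitable $\sigma_i$ is a maximum of three numbers, given in (5). It determines the whole message split by the greedy rule (7). These two formulas replace the elimination and the analysis of its output. The code is a sum of independent Gaussian codewords, with no binning or time sharing, and the proof does not distinguish interference regimes.

Several ingredients are borrowed:

* The division of each message into four pieces is from [1], and extends that of Han and Kobayashi [4].
* Placing private signals at the noise level is due to Etkin, Tse and Wang [5]. We use the matrix form of this rule given by Karmakar and Varanasi [6].
* The conditional independence of the messages given the conference is due to Willems [7].
* The two side-information signals in the converse are those of [1], the first going back to [5, 8]. In those proofs, $\sigma_i$ occurs implicitly as an entropy term that cancels.

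We assume no result from these papers, only textbook facts about entropy and probability.

## 2. Six constraints

Put

$$A_i=1+S_i+J_i,\qquad \Delta=A_1+A_2-1+D,\qquad L_i=\Delta+\min\{S_iA_j,\ J_jA_i\}.$$

Consider real numbers $r_1,r_2$ and nonnegative numbers $\sigma_1,\sigma_2$. They satisfy the *outer system* if, for both choices of $(i,j)$, each expression below is at most the logarithm of its outer value. The *inner system* is defined in the same way with the inner values.

| Row | Expression | Outer value | Inner value |
|---|---|---|---|
| 1 | $r_i-C_i$ | $1+S_i$ | $1+S_i$ |
| 2 | $r_i-C_i-\sigma_i$ | $P_i$ | $P_i$ |
| 3 | $r_i-C_i-\sigma_i+\sigma_j$ | $T_i$ | $P_i+J_i$ |
| 4 | $r_i+\sigma_j$ | $B_i$ | $A_i$ |
| 5 | $r_1+r_2$ | $M$ | $\Delta$ |
| 6 | $r_1+r_2+\sigma_i$ | $2W_i$ | $L_i$ |

**Lemma 1.** *For any sequence of codes achieving $(R_1,R_2)$, there are $\sigma_1,\sigma_2\ge0$, depending on $n$, such that the outer system holds up to $o(1)$ with $r_i=R_i$.*

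**Lemma 2.** *If $(R_1,R_2)\in\mathcal O$, then the inner system holds with $r_i=R_i-1$ for some $\sigma_1,\sigma_2\ge0$.*

**Lemma 3.** *If the inner system holds, then $\big((r_1-3)^+,(r_2-3)^+\big)\in\mathcal C$.*

*Proof of the Theorem.* Lemmas 2 and 3 give the four-bit gap.

To prove $\mathcal C\subseteq\mathcal O$, apply Lemma 1. Rows 1, 4 and 5 give (O1), (O2) and (O5). The other bounds are sums of rows in which the $\sigma$'s cancel. Writing $[k]_i$ for row $k$ with index $i$,

$$\text{(O3)}=[2]_i+[4]_j,\qquad \text{(O4)}=[3]_1+[3]_2,$$

$$\text{(O6)}=[2]_i+[4]_i+[3]_j,\qquad \text{(O7)}=[2]_i+[6]_i .$$

Now let $n\to\infty$. ∎

## 3. The converse: proof of Lemma 1

Write $m=(m_1,m_2)$, and write $\lesssim$ for an inequality up to $o(n)$. Define

$$n\sigma_i=I(m_i;y_j\mid m_j,V).$$

By symmetry it suffices to treat $i=1$.

**The conference.** The event $\{V=v\}$ occurs exactly when each message produces its own side of $v$ in response to the other side. It is therefore a product set, so $m_1$ and $m_2$ are independent given $V$.

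Given $m_2$, the transcript is determined by what transmitter 1 sends. Hence $H(V\mid m_2)\le nC_1$, and $H(m_1\mid V)\ge H(m_1)-nC_1$. Fano's inequality and conditional independence now give

$$n(R_1-C_1)\lesssim I(m_1;y_1\mid V)\le I(m_1;y_1\mid m_2,V).\tag{1}$$

**Two Gaussian bounds.** For random vectors in $\mathbb C^n$, put $\langle v,v'\rangle=\frac1n\sum_t\mathbb E\,v[t]\overline{v'[t]}$ and $\|v\|^2=\langle v,v\rangle$. Suppose $y$ is a function of $m$ plus standard Gaussian noise independent of $(m,U)$. Since Gaussians maximize entropy, for any function $\varphi$,

$$I(m;y\mid U)\le n\log\|y-\varphi(U)\|^2 .\tag{2}$$

Next let $u=px_1+qx_2+z$, where $z$ is standard Gaussian noise independent of $(m,z_1)$. Let $G$ be the matrix with rows $(h_{11},h_{12})$ and $(p,q)$, and let $Q=(\langle x_k,x_l\rangle)_{k,l}$. Then

$$I(m;y_1,u)\le n\log\det(\mathrm{Id}+GQG^*)\le n\log\big(B_1+(|p|+|q|)^2+|\det G|^2\big).\tag{3}$$

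The first step is again the maximum-entropy bound. The second uses $|Q_{kl}|\le1$, $\det Q\le1$, and the $2\times2$ identity $\det(\mathrm{Id}+X)=1+\operatorname{tr}X+\det X$.

**Row 1.** Since $x_2$ is a function of $(m_2,V)$, (1) and (2) give

$$n(R_1-C_1)\lesssim n\log\|h_{11}x_1+z_1\|^2\le n\log(1+S_1).$$

**Rows 2 and 3.** Let $s=h_{21}x_1+z_2$. Then

$$n\sigma_1=I(m_1;s\mid m_2,V)=I(m_1;s\mid V),\qquad n\sigma_2=I(m_2;y_1\mid m_1,V,s).$$

The first chain holds because $s=y_2-h_{22}x_2$, and because $(m_1,s)$ is independent of $m_2$ given $V$. The second identity holds because, given $(m_1,V)$, the signal $s$ reveals only the independent noise $z_2$.

The error of the linear estimate of $x_1$ from $s$ is

$$e=x_1-\frac{\bar h_{21}s}{1+J_2}=\frac{x_1-\bar h_{21}z_2}{1+J_2}.$$

Both $\|e\|^2$ and $|\langle e,x_2\rangle|$ are at most $1/(1+J_2)$. In (1), replace $y_1$ by $(s,y_1)$ and apply the chain rule, followed by (2). This gives

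$$n(R_1-C_1-\sigma_1)\lesssim I(m_1;y_1\mid s,m_2,V)\le n\log\|h_{11}e+z_1\|^2\le n\log P_1$$

and

$$
\begin{aligned}
n(R_1-C_1-\sigma_1+\sigma_2)&\lesssim I(m_1;y_1\mid s,V)+I(m_2;y_1\mid m_1,s,V)\\
&=I(m;y_1\mid s,V)\\
&\le n\log\|h_{11}e+h_{12}x_2+z_1\|^2\le n\log T_1 .
\end{aligned}
$$

**Row 4.** By Fano's inequality and (2),

$$n(R_1+\sigma_2)\lesssim I(m_1,V;y_1)+I(m_2;y_1\mid m_1,V)=I(m;y_1)\le n\log B_1 .$$

**Row 5.** By Fano's inequality and (3) with $u=y_2$,

$$n(R_1+R_2)\lesssim I(m;y_1,y_2)\le n\log M.$$

**Row 6.** Let $u=h_{22}x_2/\sqrt{1+J_2}+z_3$, where $z_3$ is a new independent standard Gaussian noise. Given $(m_2,V)$, the signal $u$ reveals only $z_3$. Together with Fano's inequality, this gives

$$
\begin{aligned}
nR_1&\lesssim I(m_1;y_1,u\mid m_2),\\
nR_2&\lesssim I(m_2;u,y_2)\le I(m_2;y_1,u)+I(m_2,V;y_2\mid u),\\
n\sigma_1&=I(m_1;y_2\mid m_2,V,u).
\end{aligned}
$$

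The right sides add up to $I(m;y_1,u)+I(m;y_2\mid u)$. By (3), the first term is at most $n\log\frac{W_1}{1+J_2}$. By (2), the second is at most

$$n\log\|y_2-\sqrt{1+J_2}\,u\|^2\le n\log\big(2(1+J_2)\big).$$

The total is at most $n\log(2W_1)$. ∎

## 4. Choosing the auxiliary rates: proof of Lemma 2

**Comparing the two columns.** We have

$$B_i\le2A_i,\qquad T_i\le2(P_i+J_i),\qquad M\le2\Delta,\qquad W_i\le4L_i .\tag{4}$$

The first three follow from $2\sqrt{S_iJ_i}\le S_i+J_i$.

For the last, take $i=1$ and put $\kappa=\sqrt{S_1J_2}$, $\lambda=\sqrt{S_1S_2}$ and $\mu=\sqrt{J_1J_2}$. Then

$$W_1=(B_1+S_2+J_2)+(\kappa+\mu)^2+\lambda^2,$$

and the first bracket is at most $2(\Delta-D)$. The triangle inequality gives $|\lambda-\mu|\le\sqrt D$. By Cauchy–Schwarz, both of the following hold:

$$
\begin{aligned}
(\kappa+\mu)^2+\lambda^2&\le(\kappa+\lambda+\sqrt D)^2+\lambda^2\le4(\kappa^2+\lambda^2+D)\le4(S_1A_2+D),\\
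(\kappa+\mu)^2+\lambda^2&\le(\kappa+\mu)^2+(\mu+\sqrt D)^2\le4(\kappa^2+\mu^2+D)\le4(J_2A_1+D).
\end{aligned}
$$

Hence $W_1\le4L_1$.

**The choice of $\sigma_i$.** Let $r_i=R_i-1$, which may be negative, and put

$$\alpha_i=r_i-C_i-\log P_i,\qquad \beta_i=r_i-C_i-\log(P_i+J_i).$$

Rows 2 and 3 ask for $\sigma_i\ge\alpha_i$ and $\sigma_i\ge\beta_i+\sigma_j$. We take the smallest values that these requirements and $\sigma_i\ge0$ could allow:

$$\boxed{\ \sigma_i=\max\{0,\ \alpha_i,\ \beta_i+\alpha_j\}.\ }\tag{5}$$

**Rows 1, 2 and 5.** Row 1 follows from (O1), row 2 from (5), and row 5 from (O5) and (4).

**Row 3.** By (O4) and (4), $\beta_1+\beta_2\le0$. Also $\beta_i\le\alpha_i$. Therefore

$$\beta_i+\sigma_j=\max\{\beta_i,\ \beta_i+\alpha_j,\ \beta_i+\beta_j+\alpha_i\}\le\sigma_i .$$

**Row 4.** By (4), the bounds (O2), (O3) and (O6) give, respectively,

$$r_j\le\log A_j,\qquad r_j+\alpha_i\le\log\frac{A_j}{2},\qquad r_j+\beta_i+\alpha_j\le\log\frac{A_j}{2}.\tag{6}$$

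Hence $r_j+\sigma_i\le\log A_j$.

**Row 6.** We again check the three terms of (5). For the first, row 5 gives $r_1+r_2\le\log\Delta\le\log L_i$. For the second, (O7) and (4) give

$$r_1+r_2+\alpha_i\le\log(W_i/4)\le\log L_i.$$

For the third, $P_i\le1+S_i$ implies $P_i/(P_i+J_i)\le(1+S_i)/A_i$. Using the middle inequality of (6) for both indices,

$$r_1+r_2+\beta_i+\alpha_j=(r_j+\alpha_i)+(r_i+\alpha_j)+\log\frac{P_i}{P_i+J_i}\le\log\frac{(1+S_i)A_j}{4}.$$

Since $B_i\ge1+S_i$, we have $(1+S_i)A_j\le W_i\le4L_i$. So this term too is at most $\log L_i$. ∎

## 5. The code: proof of Lemma 3

### Splitting the messages

Let $\rho_i=(r_i-3)^+$ be the target rate. Transmitter $i$ keeps a *local* part of its message, of rate $\ell_i=(\rho_i-C_i)^+$. It sends the remaining *shared* part, of rate $\rho_i-\ell_i\le C_i$, to the other transmitter.

Let $k_j=\log A_j-r_j$, which we regard as the spare room at receiver $j$. Row 4 says that $k_j\ge\sigma_i$.

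We divide each part into a common piece, decoded at both receivers, and a private piece. Local bits are made common up to the allowance $\sigma_i$. Shared bits are then made common until they run out or the spare room is full:

$$
\boxed{\
\begin{aligned}
a_i&=\min\{\ell_i,\ \sigma_i\}, & b_i&=\ell_i-a_i,\\
c_i&=\min\{\rho_i-\ell_i,\ k_j-a_i\},\quad & d_i&=\rho_i-\ell_i-c_i .
\end{aligned}\ }\tag{7}
$$

We use the same letter for a piece and for its rate. The four rates are nonnegative and sum to $\rho_i$. If any of them is positive, then $\rho_i=r_i-3$. Directly from (7),

$$
\begin{aligned}
&a_i\le\sigma_i,\qquad a_i+c_i\le k_j,\\
&a_i>0\ \Longrightarrow\ a_i+b_i+3=r_i-C_i,\\
&b_i>0\ \Longrightarrow\ b_i+3=r_i-C_i-\sigma_i,\\
&d_i>0\ \Longrightarrow\ b_i+d_i+3=r_i-k_j=r_1+r_2-\log A_j .
\end{aligned}\tag{8}
$$

### Codebooks

Let $g_i=(h_{i1},h_{i2})$, a row vector, and let $E_i$ be the projection of $\mathbb C^2$ onto coordinate $i$. Fix $\theta$ slightly below $1/6$.

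A piece of rate $t$ gets $\lfloor2^{nt}\rfloor$ codewords. Each codeword has $n$ i.i.d. symbols in $\mathbb C^2$ with law $\mathcal{CN}(0,\theta K)$, where $K$ is given below. All codewords are independent. The *gain* of a piece at receiver $l$ is $g_lKg_l^*$.

| Piece | $K$ | Gain at receiver $i$ | Gain at receiver $j$ |
|---|---|---|---|
| $a_i$ (local, common) | $E_i$ | $S_i$ | $J_j$ |
| $b_i$ (local, private) | $E_i/(1+J_j)$ | $P_i-1$ | $J_j/(1+J_j)<1$ |
| $c_i$ (shared, common) | $\mathrm{Id}$ | $A_i-1$ | $A_j-1$ |
| $d_i$ (shared, private) | $(\mathrm{Id}+g_j^*g_j)^{-1}$ | $\Delta/A_j-1$ | $(A_j-1)/A_j<1$ |

The last row follows from $(\mathrm{Id}+g_j^*g_j)g_j^*=A_jg_j^*$ and from

$$1+g_i(\mathrm{Id}+g_j^*g_j)^{-1}g_i^*=\frac{\det(\mathrm{Id}+g_1^*g_1+g_2^*g_2)}{\det(\mathrm{Id}+g_j^*g_j)}=\frac{\Delta}{A_j}.$$

The channel input $(x_1,x_2)$ is the sum of the eight selected codewords. Coordinate $i$ involves only $a_i$, $b_i$ and the four shared pieces, so transmitter $i$ can compute it.

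Every $K$ satisfies $K\preceq\mathrm{Id}$, so each input symbol has variance at most $6\theta<1$. The power constraint therefore holds with probability tending to 1. A transmitter whose word would violate it sends zero instead. This adds $o(1)$ to the error probability, and we ignore it below.

### The rate conditions

By symmetry it suffices to consider receiver 1. It treats $b_2$ and $d_2$ as noise. Over the random codebooks, its total noise is i.i.d. Gaussian with variance $\nu\le1+2\theta$, and is independent of the other six codebooks.

The receiver searches over the six pieces $a_1,b_1,c_1,d_1,a_2,c_2$, but only the first four need to be correct. A piece of rate zero has a single codeword and cannot be wrong. Call a set $F$ of these six pieces *relevant* if all its members have positive rate and at least one belongs to user 1. Write $R(F)$ for its total rate and $\gamma(F)$ for its total gain at receiver 1.

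We claim that every relevant $F$ satisfies

$$R(F)+3\le\log\big(1+\gamma(F)\big).\tag{9}$$

Suppose first that $F$ contains $c_1$, or $c_2$, or both $a_1$ and $a_2$. Then $1+\gamma(F)\ge A_1$, and by (8),

$$R(F)+3\le r_1+a_2+c_2\le r_1+k_1=\log A_1 .$$

All other relevant sets appear in the next table, where $[b_1]$ means that $b_1$ may be present or absent. The second column comes from (8) and the third from the table of gains. In each line, (9) follows from the indicated row of the inner system.

| $F$ | $R(F)+3$ is at most | $1+\gamma(F)$ is at least | Row |
|---|---|---|---|
| $a_1,[b_1]$ | $r_1-C_1$ | $1+S_1$ | 1 |
| $b_1$ | $r_1-C_1-\sigma_1$ | $P_1$ | 2 |
| $b_1,a_2$ | $r_1-C_1-\sigma_1+\sigma_2$ | $P_1+J_1$ | 3 |
| $d_1,[b_1]$ | $r_1+r_2-\log A_2$ | $\Delta/A_2$ | 5 |
| $d_1,a_1,[b_1]$ | $r_1+r_2+\sigma_1-\log A_2$ | $\Delta/A_2+S_1\ge L_1/A_2$ | 6, $i=1$ |
| $d_1,a_2,[b_1]$ | $r_1+r_2+\sigma_2-\log A_2$ | $\Delta/A_2+J_1\ge L_2/A_2$ | 6, $i=2$ |

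This proves (9), which implies the strict inequality $R(F)<\log(1+\gamma(F)/8)$. Now $\theta/\nu\ge\theta/(1+2\theta)$, and the right side tends to $1/8$ as $\theta\to1/6$. So we can fix $\theta<1/6$ and $\varepsilon>0$ such that

$$R(F)+\varepsilon<\log\big(1+\theta\gamma(F)/\nu\big)\qquad\text{for every relevant }F.\tag{10}$$

### Decoding

It remains to apply the standard threshold argument. Let $w$ be a tuple of indices for the six pieces, and let $u_k(w_k)\in\mathbb C^n$ be the codeword of piece $k$ multiplied by $g_1$. Let $f_v$ be the density of $n$ i.i.d. $\mathcal{CN}(0,v)$ variables. Define

$$\Lambda_F(w)=\frac{f_\nu\big(y_1-\sum_ku_k(w_k)\big)}{f_{\nu+\theta\gamma(F)}\big(y_1-\sum_{k\notin F}u_k(w_k)\big)} .$$

The receiver accepts $w$ if $\Lambda_F(w)\ge2^{n(R(F)+\varepsilon)}$ for every relevant $F$. It outputs the user-1 indices of any accepted tuple.

At the transmitted tuple, $\frac1n\log\Lambda_F$ converges in probability to the right side of (10), by the law of large numbers. So the transmitted tuple is accepted with probability tending to 1.

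A tuple $w$ that gives a wrong $m_1$ differs from the transmitted tuple on exactly some relevant set $F$. Its codewords in $F$ are independent of $y_1$ and of its other codewords. Averaging the numerator of $\Lambda_F(w)$ over them gives the denominator, so $\mathbb E\Lambda_F(w)=1$. By Markov's inequality, $w$ is accepted with probability at most $2^{-n(R(F)+\varepsilon)}$.

For each $F$ there are at most $2^{nR(F)}$ such tuples. Hence the probability of accepting a tuple with a wrong $m_1$ is at most $2^6\,2^{-n\varepsilon}$.

The same holds at receiver 2. The total error probability, averaged over the codebooks, tends to zero. Therefore some sequence of deterministic codebooks achieves $(\rho_1,\rho_2)$. This proves Lemma 3 and completes the proof of the Theorem. ∎
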